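# Polynomial progressions in every set of large Hausdorff dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P_1,\dots,P_m$ be real polynomials of degree at most $D$ that vanish at the origin to distinct orders. We prove that every Borel set $E\subset\mathbb R$ with $\dim_H E>1-\varepsilon(D)$ contains $\{x,x+P_1(t),\dots,x+P_m(t)\}$ for some $t>0$. This removes both the Hausdorff content hypothesis and the Sobolev hypothesis from a theorem of Krause and de Orellana. We also prove a power-type lower bound for the number of progressions in a set of positive measure, and we determine exactly which three-point polynomial patterns with small gap are forced by large dimension.

## 1. Introduction

Let $\mathcal P=(P_1,\dots,P_m)$ be real polynomials of degree at most $D$, and put $P_0=0$. Following [KO], call $\mathcal P$ *relatively curved* if
$$P_j(t)=c_jt^{e_j}+\text{higher order terms},\qquad c_j\ne0,\qquad 1\le e_1<\dots<e_m .$$
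A *progression with gap $t$* is a set $\{x+P_j(t):0\le j\le m\}$.

### Previous results

The main theorem of Krause and de Orellana [KO] assumes the Sobolev estimate
$$\Big\|\int_0^1\prod_{j=1}^m f_j(x+P_j(2^{-l}t))\,dt\Big\|_{1}\le C_{\mathcal P}N^{-\sigma}\prod_{j=1}^m\|f_j\|_m \tag{1.1}$$
for all large $l$, whenever some $\widehat{f_i}$ vanishes on $\{|\xi|\le N2^{le_i}\}$. It concludes that a compact $E\subset[0,1]$ with Hausdorff content $\mathcal H^s_\infty(E)\ge a$ contains a progression, provided $1-s\lesssim_m\sigma a^{10m}$. Estimate (1.1) was known for $m\le3$ (Hu–Lie [HL]) and for monomials (Becker–Krause [BK], building on [KMPWW]; see also [GLZ]).

The dimension threshold in [KO] tends to $1$ as $a\to0$. Zooming in on $E$ does not remove this dependence, because dilation changes the polynomials. The same obstacle appears in other work.

- Zhu [Zh] finds $\{x,x+t,x+\lambda t^2+qt\}$ in sets of large dimension, but $\lambda$ depends on the set.
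- Choudhary, Liang and Shen [CLS] find $\{x,x-t,x-\lambda^{-1}\gamma(\lambda t)\}$ for a class of analytic $\gamma$, again with $\lambda$ depending on the set.
- Fraser, Guo and Pramanik [FGP] assume Fourier decay, and Hong [Ho] treats the periodic problem.

The earlier preprint [Kr] stated a three-point result in terms of dimension alone. It is described as preliminary in [KO], where the content hypothesis is included. Zhu conjectures that $\dim_HE>1/2$ forces $\{x,x+t,x+t^2\}$. The results of [KO, Zh, CLS] leave this open even when $\dim_HE=1$.

### New results

In Theorems A–C, $\mathcal P$ is any relatively curved family of degree at most $D$. The positive constants $\varepsilon,\sigma,c,C$ depend only on $D$.

**Theorem A.** *Every Borel set $E\subset\mathbb R$ with $\mathcal H^{1-\varepsilon}_\infty(E)>0$, and in particular every Borel set with $\dim_HE>1-\varepsilon$, contains progressions with arbitrarily small gaps $t>0$. If $E\subset[0,1]$, it contains one with $c_{\mathcal P}\mathcal H^{1-\varepsilon}_\infty(E)^C\le t\le1$.*

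**Theorem B.** *There is $K_0=K_0(\mathcal P)$ with the following property. Suppose $0\le f\le M1_{[0,1]}$ and $\int f=1$, and let $K\ge\max(K_0,C\log M)$ be an integer. Then for some integer $k\in[K,2K)$,*
$$\int_0^1\!\!\int_{\mathbb R}\prod_{j=0}^m f(x+P_j(2^{-k}t))\,dx\,dt\ge c .$$

So for measurable $E\subset[0,1]$, the pairs $(x,t)\in[0,1]^2$ giving a progression in $E$ have measure at least $c_{\mathcal P}|E|^{O_D(1)}$. The corresponding bound in [KO, §2], which extends [Bo, DGR], is of order $2^{-|E|^{-10m}}$.

For $\delta>0$ and functions on $\mathbb T=\mathbb R/\mathbb Z$, write $\tau_vf=f(\cdot+v)$ and
$$Q_j(t)=P_j(\delta t),\qquad r_j=|c_j|\delta^{e_j},\qquad \Lambda_\delta(f_0,\dots,f_m)=\int_0^1\!\!\int_{\mathbb T}\prod_{j=0}^mf_j(x+Q_j(t))\,dx\,dt .$$

**Theorem C.** *For $0<\delta\le\delta_0(\mathcal P)$, $1\le i\le m$ and $v\in\mathbb R$,*
$$|\Lambda_\delta(f_0,\dots,\tau_vf_i-f_i,\dots,f_m)|\le C(|v|/r_i)^\sigma\prod_{j=0}^m\|f_j\|_\infty. \tag{1.2}$$
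*Moreover, (1.1) holds for every relatively curved family.*

**Theorem D.** *Suppose $P_1$, $P_2$ and $P_1-P_2$ all vanish at $0$ to the same finite order $e\ge1$. Then there are $t_0>0$ and a compact set of Hausdorff dimension $1$ containing no $\{x,x+P_1(t),x+P_2(t)\}$ with $0<|t|\le t_0$. If $0$ is the only common real zero of $P_1,P_2$, all $t\neq0$ can be excluded.*

For example, $\{x,x+t,x+2t+t^2\}$ is avoidable in full dimension. For proportional $P_1,P_2$, Theorem D is due to Keleti [Ke].

**Corollary.** *Let $P_1\ne P_2$ be nonzero polynomials vanishing at $0$. All Borel sets of dimension sufficiently close to $1$ contain $\{x,x+P_1(t),x+P_2(t)\}$ with arbitrarily small $t\ne0$ if and only if the vanishing orders of $P_1,P_2,P_1-P_2$ at $0$ are not all equal.*

Indeed, if the orders are not all equal, Theorem A applies to $\{P_1,P_2\}$ or to $\{-P_1,P_2-P_1\}$. Similarly, for any $m$, relative curvature is necessary and sufficient among families whose lowest-order terms are distinct.

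Our $\varepsilon$ is very small, and we do not reach Zhu's conjectured threshold $1/2$.

### Methods

Theorem C uses PET induction [BL] and the degree lowering method of Peluse and Prendiville [Pe, PP]; compare [FK, KMPWW]. PET alone loses powers of $\delta$, because it sees top-degree terms, while the scales $r_j$ come from lowest-order terms. We recover this loss by a finite induction on the regularity of the functions. One step linearizes at the square-root scale, as in [CDR].

For Theorem B we choose scales by entropy, in the spirit of [HS] and [KOS]. This controls the measure only in $m$ separate windows of scales. The new step is Lemma 8, which transfers Theorem C to such measures however singular they are between the windows. Theorem A then follows by a high–low argument like that of [KO].

## 2. Preliminaries

In Sections 2–5, constants depend only on $D$ unless indicated. Note that $m\le D$. Put $\vartheta=\delta^{1/2}$ and $\Lambda=\Lambda_\delta$. Choose $\delta_0(\mathcal P)$ so that, for $\delta\le\delta_0$, the number $\vartheta$ is sufficiently small in terms of $D$ and the following hold.

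- **(Q1)** $Q_j=r_j(\pm t^{e_j}+R_j)$, where $R_j$ involves only powers above $e_j$, with coefficients of modulus at most $\vartheta$. Hence $|Q_j|\le2r_j$ and $Q_j'=\pm e_jr_jt^{e_j-1}(1+O(\vartheta))$ on $[0,1]$.
- **(Q2)** $r_1\le\vartheta$ and $r_{j+1}\le\vartheta r_j$.
- **(Q3)** For $0\le i<j\le m$, the leading (top-degree) coefficient of $Q_i-Q_j$ has modulus at least $\vartheta^{2D+1}$.

Identify $\mathbb T$ with $[0,1)$, and write $\mathrm e(x)=\exp(2\pi ix)$. For $\ell=2^{-n}$, let $\mathcal I_\ell$ be the partition into dyadic arcs of length $\ell$, and let $\Pi_\ell$ be the associated conditional expectation. For any $\ell>0$, let $\mathsf A_\ell g=\frac1{2\ell}\int_{-\ell}^\ell\tau_vg\,dv$. Then
$$\Pi_{\ell'}g=0\quad\Longrightarrow\quad\|\mathsf A_\ell g\|_\infty\le(\ell'/\ell)\|g\|_\infty. \tag{2.1}$$

### Local Gowers norms

Let $\Delta_hg=\tau_hg\cdot\bar g$, and let $\Delta_h=\Delta_{h_1}\cdots\Delta_{h_s}$ for $h\in\mathbb R^s$. Write $h\sim\ell$ if the $h_k$ are independent centred Gaussians with standard deviation $\ell$. For $s\ge1$ define
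$$[g]_{s,\ell}=\mathbb E_{h\sim\ell}\int_{\mathbb T}\Delta_hg .$$
In particular,
$$[g]_{1,\ell}=\sum_\xi|\hat g(\xi)|^2\exp(-2\pi^2\ell^2\xi^2)\ge\Big|\int g\Big|^2. \tag{2.2}$$
Applying (2.2) in one variable at a time shows that $[g]_{s,\ell}\ge0$ and $[g]_{s+1,\ell}\ge[g]_{s,\ell}^2$. It also gives *monotonicity*: decreasing the standard deviation of any $h_k$ can only increase the average.

Writing each $h_k$ as a difference of two independent Gaussians, the Gowers–Cauchy–Schwarz inequality shows that $[g]_{s,\ell}^{1/2^s}$ is a seminorm. It is invariant under translation and conjugation.

We also use the box Cauchy–Schwarz inequality. Suppose $h\in\mathbb R^s$, $s\geq1$, has independent coordinates, and $b_k$ is $1$-bounded and independent of $h_k$. Then
$$\Big|\mathbb E_h\Psi(h)\prod_{k=1}^sb_k(h)\Big|^{2^s}\le\mathbb E_{h^0,h^1}\prod_{\omega\in\{0,1\}^s}\mathcal C^{|\omega|}\Psi(h^\omega). \tag{2.3}$$
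Here $h^0,h^1$ are independent copies of $h$, $h^\omega=(h_k^{\omega_k})_k$, and $\mathcal C$ is conjugation.

**Lemma 1.** *If $|g|\le1$ and $\ell'$ is dyadic, then*
$$\|\Pi_{\ell'}g\|_2^2\le[g]_{1,\ell}^{1/2}+O(\ell/\ell'), \tag{2.4}$$
$$[g]_{2,\ell}^2\lesssim\mathbb E_{I\in\mathcal I_{\ell'}}\sup_{\alpha\in\mathbb R}|\mathbb E_{x\in I}\,g(x)\mathrm e(\alpha x)|+\ell'/\ell. \tag{2.5}$$

*Proof.* For (2.4), replace $\Pi_{\ell'}g$ in $\langle g,\Pi_{\ell'}g\rangle$ by $\mathbb E_{h\sim\ell}\tau_h\Pi_{\ell'}g$, at a cost of $O(\ell/\ell')$. Then use $\|\mathbb E_{h\sim\ell}\tau_hg\|_2^2\le[g]_{1,\ell}$.

For (2.5), let $p$ be the Gaussian density and put $a_x(h)=p(h)\bar g(x+h)$. Then $[g]_{2,\ell}\le\int\|a_x*a_x\|_1\,dx$. Since $|a_x*a_x|\le p*p$, Hölder and Plancherel give
$$\|a_x*a_x\|_1\le\|a_x*a_x\|_2^{1/2}\,\|(p*p)^{1/2}\|_{4/3}\lesssim\|\widehat{a_x}\|_\infty^{1/2}.$$
Replacing $y\mapsto p(y-x)$ by its mean on each dyadic interval of length $\ell'$ costs $O(\ell'/\ell)$ in $L^1$. This bounds $\int\|\widehat{a_x}\|_\infty dx$ by a constant times the right side of (2.5). ∎

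### PET induction

Call a list of real polynomials $(q_*;q_1,\dots,q_n)$ *$\ell$-separated* if each $q_*-q_j$ is nonconstant with leading coefficient of modulus at least $\ell$. No upper bound on the coefficients is assumed.

**Lemma 2.** *Let $(q_*;q_1,\dots,q_n)$ be $\ell$-separated, with degrees at most $D$. Let $p_x(t)$ be a real polynomial in $t$ of degree at most $D$, measurable in $x$. Assume that $p\equiv0$ or $q_1=0$. If $w,f_*,f_j$ are $1$-bounded, $0<\eta\le\frac12$, and*
$$\Big|\int_{\mathbb T}\!\int_0^1w(t)\,\mathrm e(p_x(t))f_*(x+q_*(t))\prod_{j=1}^nf_j(x+q_j(t))\,dt\,dx\Big|\ge\eta,$$
*then $[f_*]_{s,\eta^C\ell}\ge\eta^C$, where $s$ and $C$ depend only on $n$ and $D$.*

*Proof.* **The basic step.** Suppose the list contains $0$, and extend $w$ by zero. Apply Cauchy–Schwarz in $x$, discarding the factors with $q_j$ constant. For a set of $h\in[-1,1]$ of measure at least $\eta^2/2$, we obtain an expression of the same form and of size at least $\eta^2/4$. Its phase is $p_x(t)-p_x(t+h)$. Its polynomials are $q(t)$ and $q(t+h)$, where $q$ runs over the nonconstant members of the list.

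We keep $q_*(t)$ as the distinguished polynomial. If $q_*$ is linear, with slope $\lambda$, we merge the two copies of $f_*$ into the single function $\overline{\Delta_{\lambda h}f_*}$. Note that $|\lambda|\ge\ell$.

To check separation, consider $q_*(t)-q(t+h)$ and let $d=\deg q$.

- If $d\le\deg(q_*-q)$, its leading term is that of $q_*-q$.
- Otherwise $q$ and $q_*$ share a leading term $\lambda t^d$ with $|\lambda|\ge\ell$ and $d\ge2$. The difference then has degree at most $d-1$, and its $t^{d-1}$ coefficient is $\text{const}-d\lambda h$.

So the new list, with or without $0$ adjoined, is $\kappa\ell$-separated for $h$ outside a set of measure $2(n+1)\kappa$. Take $\kappa=\eta^2/(8n+8)$. A set of $h$ of measure at least $\eta^2/4$ remains.

If the lemma holds for the new expressions, it holds for the old one. This is immediate when $q_*$ is nonlinear. When $q_*$ is linear, average the bound $[\Delta_{\lambda h}f_*]_{s,\eta^C\ell}\ge\eta^C$ over the remaining $h$. Positivity and monotonicity give $[f_*]_{s+1,\eta^C\ell}\gtrsim\eta^{C+2}$.

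**Termination.** At most $D+1$ basic steps, adjoining $0$ each time, remove the phase. So assume $p\equiv0$. If $n=0$, use (2.2). Otherwise, translating $x$ lets us subtract any member from the whole list. Subtract a $q_j$ that maximizes $\deg(q_*-q_j)$. The list is now *normalized*: it contains $0$, and $q_*$ has maximal degree.

The *weight* of a list is $(w_D,\dots,w_1)$, ordered lexicographically, where $w_d$ counts the distinct leading coefficients of members of degree $d$. Apply the basic step without adjoining $0$. This preserves the weight. If only $q_*$ remains, we are done. Otherwise subtract a member $q\ne q_*$ chosen as follows: $q$ has minimal degree if the degrees are not all equal, and $q$ maximizes $\deg(q_*-q)$ if they are.

The resulting list is normalized. Its weight is smaller, since $w_{\deg q}$ drops by one and the higher entries are unchanged. Induction on the weight, for all $n$ simultaneously, finishes the proof. The constants are uniform because the list at most doubles in length, so only finitely many weights can arise at the next step. ∎

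## 3. Proof of Theorem C

Throughout this section $0<\eta\le\frac12$, and $\eta^{O(1)}$ denotes a positive quantity that is at least $\eta^C$. Parameters of this size are chosen successively, each small enough in terms of the earlier ones.

### 3.1. The inductive statement

A *wave with $N$ pieces* is a function $u$ on $\mathbb T$ that has the form $\mathrm e(\alpha x+\beta)$ on each of $N$ arcs partitioning $\mathbb T$. Write $\alpha(x)$ for its frequency at $x$. For each $y$,
$$u(x+y)=\mathrm e(\alpha(x)y)\,u(x)\quad\text{for $x$ outside a set of measure at most }N|y|. \tag{3.1}$$

For $a\in\{0,1,\dots,2D+1\}$, let $\mathcal W_j(a,\eta)$ consist of the products $ug$, where $u$ is a wave with at most $1/(\eta r_j)$ pieces, $|g|\le1$, and
$$\|\tau_yg-g\|_1\le\frac{|y|}{\eta\,\vartheta^ar_j}\quad\text{for all }y .$$
Let $\mathcal W_j(\infty,\eta)$ consist of all $1$-bounded functions, factored with $u=1$.

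These classes are invariant under translation and conjugation. A product of $n$ members of $\mathcal W_j(a,\eta)$ lies in $\mathcal W_j(a,\eta/n)$. The classes grow as $\eta$ decreases, so each statement below may be applied with a power of $\eta$ in place of $\eta$.

For $\mathbf a=(a_1,\dots,a_m)$, say that $(f_0,\dots,f_m)$ has *type* $(\mathbf a,\eta)$ if $|f_0|\le1$ and $f_j=u_jg_j\in\mathcal W_j(a_j,\eta)$ for $j\ge1$. We prove the following for every $\mathbf a$.

> **$S(\mathbf a)$.** There is $C$ such that for all $\eta$, all tuples of type $(\mathbf a,\eta)$, all $j\ge1$ and all $|v|\le\eta^Cr_j$, replacing $f_j$ by $\tau_vf_j$ changes $\Lambda$ by at most $\eta$.

The statement $S(\infty,\dots,\infty)$ gives (1.2) with $\sigma=1/C$.

We first record a freezing estimate for the case where all $a_j$ are finite. Split $[0,1]$ into intervals $B=[t_B,t_B+\rho]$. On each $B$, let $\tilde Q_j$ be polynomials with $|Q_j-\tilde Q_j|\le\kappa\vartheta^{a_j}r_j$. Apply (3.1) to $u_j$ at the point $x+Q_j(t_B)$, and use the modulus of continuity of $g_j$. This gives
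$$|\Lambda(f_0,\dots,f_m)|\le\mathbb E_B\int\Big|\mathbb E_{t\in B}\,\mathrm e(p_x(t))\prod_{j\ge1}g_j(x+\tilde Q_j(t))\Big|\,dx+O\Big(\frac{\rho+\kappa}\eta\Big), \tag{3.2}$$
where $p_x(t)=\sum_j\alpha_j(x+Q_j(t_B))\,Q_j(t)$ and $\alpha_j$ is the frequency of $u_j$.

**Lemma 3.** *$S(0,\dots,0)$ holds.*

*Proof.* Up to an $L^1$ error $O(|v|/(\eta r_i))$, we have $\tau_vf_i-f_i=2u_ig_i'$, where $g_i'=\frac12(\mathrm e(\alpha_iv)-1)g_i$. Also $u_ig_i'\in\mathcal W_i(0,\eta/2)$. Apply (3.2) with this function in slot $i$, with $\tilde Q_j=Q_j(t_B)$ and $\rho\approx c\eta^2$. The error there is $O(c\eta)$.

Put $\lambda=r_i|\alpha_i(x+Q_i(t_B))|$. Then $|g_i'(x+Q_i(t_B))|\lesssim\lambda|v|/r_i$. Take $j$ maximizing $r_j|\alpha_j(x+Q_j(t_B))|$. By (Q1), the $t^{e_j}$ coefficient of $p_x$ has modulus at least $\lambda/2$. Van der Corput's estimate for polynomial phases [SW, Proposition 2.1] gives $|\int_B\mathrm e(p_x)|\lesssim\lambda^{-1/D}$. So the integrand in (3.2) is
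$$\lesssim\min\big(\lambda|v|/r_i,\ \rho^{-1}\lambda^{-1/D}\big).$$
This is at most $c\eta$ for every $\lambda$, provided $|v|\le\eta^Cr_i$ with $C$ large. ∎

**Lemma 4.** *For each $\mathbf a\ne0$ there are an index $i$ and a finite value $b<a_i$ with the following property. If a tuple of type $(\mathbf a,\eta)$ has $|\Lambda|\ge\eta$, then $[g_i]_{s,\eta^C\vartheta^br_i}\ge\eta^C$, where $s$ and $C$ depend only on $D$.*

*Proof.* *Case 1: some $a_i=\infty$.* Take $b=2D+1$, and apply Lemma 2 using (Q3).

*Case 2: $2\le a_i=\max_ja_j<\infty$.* Take $b=a_i-1$ and $\rho\approx c\eta^2\vartheta^b$. Let $\tilde Q_j$ be the tangent line to $Q_j$ at $t_B$. Then $|Q_j-\tilde Q_j|\lesssim\rho^2r_j$ on $B$. Since $2b\ge a_i$, the error in (3.2) is at most $\eta/2$.

Hence the integral in (3.2) is at least $\eta/4$ for some $B$ with $t_B\ge\eta/8$. By (Q1) and (Q2), $|Q_i'(t_B)-Q_j'(t_B)|\gtrsim\eta^Dr_i$ for all $j\ne i$, including $j=0$. Rescale $B$ to $[0,1]$ and apply Lemma 2 with separation $\gtrsim\eta^D\rho r_i$. The absolute value in (3.2) supplies the function attached to the zero polynomial.

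*Case 3: $\max_ja_j=1$.* Let $i$ be the largest index with $a_i=1$. Take $b=0$ and $\rho\approx c\eta^2$. Put
$$\tilde Q_j=r_j(\pm t^{e_j}+R_j(t_B))\quad(j\le i),\qquad \tilde Q_j=Q_j(t_B)\quad(j>i).$$
Then (3.2) applies with $\kappa=O(\rho)$. The polynomial $\tilde Q_i$ has strictly the largest degree, and after rescaling $B$ its leading coefficient is $\pm r_i\rho^{e_i}$. Apply Lemma 2. ∎

### 3.2. The inductive step

Fix $\mathbf a\neq0$, and take $i,b$ from Lemma 4. Let $\mathbf a'$ be $\mathbf a$ with $a_i$ replaced by $b$. There are finitely many types, so it suffices to deduce $S(\mathbf a)$ from $S(\mathbf a')$. Assume $S(\mathbf a')$.

Put $r_*=\vartheta^br_i$. Call $f=(f_j)_{j\ne i}$ a *background*, and write $\Lambda_f(U)$ for the form with $U$ in slot $i$.

**Lemma 5.** *There is $C$ with the following property. Let $\ell\in[\eta r_*,r_*]$ be dyadic. Suppose $U(x)=\zeta_I\mathrm e(\alpha_Ix)$ on each $I\in\mathcal I_\ell$, where $|\zeta_I|\le1$, and where $|\alpha_I|\ge\eta^{-C}/r_*$ whenever $\zeta_I\ne0$. Then $|\Lambda_f(U)|\le\eta$ for every background of type $(\mathbf a,\eta)$.*

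*Proof.* Let $c$ be a small constant. Put $\ell_1=c\eta^2\ell$ and $\beta=c^2\eta^4$, and write $\alpha(x)=\alpha_I$ for $x\in I$.

A $1$-bounded function $g$ that is constant on the arcs of $\mathcal I_\ell$ lies in $\mathcal W_i(b,\eta/2)$. So $S(\mathbf a')$ gives $\kappa=\eta^{O(1)}$ such that
$$|\Lambda_{f'}(g)|\le\|\mathsf A_{\kappa r_i}g\|_1+c\eta^2 \tag{3.3}$$
for all such $g$ and all backgrounds $f'$ of type $(\mathbf a,\eta/2)$.

Let $\ell_2$ be the larger of $\ell$ and the largest dyadic number below $c\eta^2\kappa r_i$. Call $x\in J\in\mathcal I_{\ell_2}$ *popular* if $\lfloor\ell_1\alpha(x')\rfloor=\lfloor\ell_1\alpha(x)\rfloor$ for a proportion at least $\beta$ of the points $x'\in J$. Write $U=U'+U''$, where $U''$ is the restriction of $U$ to the popular points.

*The unpopular part.* If $\ell_2=\ell$, then $U'=0$. Suppose $\ell_2>\ell$. Applying (2.2) for each $t$ gives
$$|\Lambda_f(U')|^2\le\mathbb E_{h\sim\ell_1}\Lambda_{\Delta_hf}(\Delta_hU').$$
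The function $\Delta_hU'$ is within $2|h|/\ell$ in $L^1$ of $g_h=|U'|^2\mathrm e(\alpha h)$, which is constant on the arcs of $\mathcal I_\ell$. By (3.3) and (2.1),
$$|\Lambda_f(U')|^2\le\mathbb E_{h\sim\ell_1}\|\Pi_{\ell_2}g_h\|_2+O(c\eta^2).$$
For each $J\in\mathcal I_{\ell_2}$, unpopularity gives
$$\mathbb E_h|\mathbb E_Jg_h|^2=\mathbb E_{x,x'\in J}|U'(x)U'(x')|^2\exp\big(-2\pi^2\ell_1^2(\alpha(x)-\alpha(x'))^2\big)\lesssim\beta .$$
Thus $|\Lambda_f(U')|\le\eta/2$ if $c$ is small.

*The popular part.* Write $U''$ as a sum of at most $1/\beta$ functions $U_k$, where on each $J$ the function $U_k$ is zero or is the restriction of $U$ to one level set $\{\lfloor\ell_1\alpha\rfloor=n_{k,J}\}$.

Factor out of $U_k$ the wave equal to $\mathrm e(n_{k,J}x/\ell_1)$ on $J$. This wave has $1/\ell_2\le\eta^{-O(1)}/r_i$ pieces. The remaining factor is $2\pi/\ell_1$-Lipschitz on each arc of $\mathcal I_\ell$. Hence $U_k\in\mathcal W_i(b,\eta^{O(1)})$, and $S(\mathbf a')$ gives $\kappa'=\eta^{O(1)}$ with
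$$|\Lambda_f(U_k)|\le\|\mathsf A_{\kappa'r_i}U_k\|_\infty+\beta\eta/4 .$$
Integrating the exponentials arc by arc,
$$\|\mathsf A_{\kappa'r_i}U_k\|_\infty\lesssim\Big(\frac1\ell+\frac1{\kappa'r_i}\Big)\eta^Cr_* .$$
None of the parameters depends on $C$. So this is at most $\beta\eta/4$ for large $C$, and summing over $k$ finishes the proof. ∎

Given a background $f$ and $v\in\mathbb R$, define
$$H_t(x)=\prod_{j\ne i}f_j(x+Q_j(t)-Q_i(t)),\qquad H=\int_0^1H_t\,dt,\qquad F=\tfrac12(\tau_{-v}H-H).$$
Then $\Lambda_f(U)=\int HU$ and $\Lambda_f(\tau_vU-U)=2\int FU$.

**Lemma 6 (degree lowering).** *Let $f$ have type $(\mathbf a,\eta)$ and let $s\ge0$. If $[F]_{s+2,\eta r_*}\ge\eta$, then $[F]_{s+1,\eta^Cr_*}\ge\eta^C$, where $C$ depends only on $s$ and $D$.*

*Proof.* Let $h\in\mathbb R^s$ with $h\sim\eta r_*$. When $s=0$, the two uses of (2.3) below are simply omitted.

Apply (2.5) to $\Delta_hF$, using arcs of dyadic length $\ell\approx c\eta^3r_*$. We obtain a set $\Omega$ of pairs $(I,h)$, $I\in\mathcal I_\ell$, of probability $\gtrsim\eta^2$, and measurable frequencies $\alpha_I(h)$, such that
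$$|\mathbb E_{x\in I}\,\Delta_hF(x)\,\mathrm e(\alpha_I(h)x)|\gtrsim\eta^2\qquad\text{for }(I,h)\in\Omega. \tag{3.4}$$
Put $u_h=\zeta_I(h)\mathrm e(\alpha_I(h)x)$ on $I$, where $|\zeta_I(h)|=1_\Omega(I,h)$ and the phases are chosen so that $\mathbb E_h\int u_h\Delta_hF\gtrsim\eta^4$.

Write $\Sigma h=h_1+\dots+h_s$, and for given $h^0,h^1$ put
$$\Box G=\prod_\omega\mathcal C^{|\omega|}\tau_{\Sigma h^\omega}G,\qquad U=\prod_\omega\mathcal C^{|\omega|}u_{h^\omega}.$$
Every factor of $\Delta_hF(x)$ other than $F(x+\Sigma h)$ is independent of some $h_k$. Expand that one factor using $F=\mathbb E_\theta F_\theta$, where $F_\theta$ ranges over the functions $\tau_{-v}H_t$ and $-H_t$. Apply (2.3) for fixed $x,\theta$ and average. This gives
$$\mathbb E_{h^0,h^1}\Big|\int U\cdot\mathbb E_\theta\Box F_\theta\Big|\ge\eta^{O(1)}.$$

The integral equals $\frac12(\Lambda_{\tau_{-v}\Box f}(U)\pm\Lambda_{\Box f}(U))$, and both backgrounds have type $(\mathbf a,2^{-s}\eta)$. By Lemma 5 there is $K=\eta^{-O(1)}$ such that the arcs on which the frequency of $U$ exceeds $K/r_*$ in modulus contribute at most half of the lower bound. So, with probability at least $\eta^{O(1)}$ in $(I,h^0,h^1)$,
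$$(I,h^0)\in\Omega\qquad\text{and}\qquad\Big|\sum_\omega(-1)^{|\omega|}\alpha_I(h^\omega)\Big|\le K/r_* .$$

Fix $h^1$ for which this remains true with probability $\eta^{O(1)}$, and write $h=h^0$. The second condition reads $|\alpha_I(h)-\phi_I(h)|\le K/r_*$, where $\phi_I$ is a sum of functions each independent of some $h_k$. If $s=0$, then $\phi_I=0$.

Subdivide each $I$ into arcs $J$ of dyadic length $\ell'=\eta^{O(1)}r_*$, with $\ell'K/r_*\le c\eta^2$. On each $J$, the function $\mathrm e((\alpha_I-\phi_I)x)$ is then constant up to $O(c\eta^2)$ for the pairs just selected. So (3.4) gives
$$\mathbb E_J\mathbb E_h|\mathbb E_{x\in J}\,\Delta_hF(x)\,\mathrm e(\phi_I(h)x)|^2\ge\eta^{O(1)}.$$
Expand the square. For fixed $x,x'\in J$, apply (2.3) with $\Psi(h)=F(x+\Sigma h)\bar F(x'+\Sigma h)$. This removes $\phi_I$ and yields
$$\mathbb E_{h^0,h^1}\|\Pi_{\ell'}\Box F\|_2^2\ge\eta^{O(1)}.$$
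By (2.4), $\mathbb E_{h^0,h^1}[\Box F]_{1,\ell''}\ge\eta^{O(1)}$ for some $\ell''=\eta^{O(1)}r_*$. Up to translation and conjugation, $\Box F$ is $\Delta_{h^1-h^0}F$. Monotonicity finishes the proof. ∎

**Proof of $S(\mathbf a)$.** Take a tuple of type $(\mathbf a,\eta)$ with $f_i=ug$, and suppose $|\Lambda_f(\tau_vf_i-f_i)|\ge\eta$. Then $|\int Fug|\ge\eta/2$. We claim that $|v|\ge\eta^{O(1)}r_*$.

If $a_i=\infty$, let $\mathsf A$ be the identity. Otherwise let $\mathsf A=\mathsf A_{\ell_0}$ with $\ell_0=\eta^2\vartheta^{a_i}r_i/4$. In both cases $\|\mathsf Ag-g\|_1\le\eta/4$, so $\|\mathsf A(uF)\|_2\ge\eta/4$. Put $g'=\mathsf A^2(\overline{uF})$. Then
$$ug'\in\mathcal W_i(a_i,\eta^2/4),\qquad\int Fug'\ge\eta^2/16 .$$
So one of $\Lambda_f(ug')$ and $\Lambda_f(\tau_v(ug'))$ has modulus at least $\eta^2/16$. By Lemma 4 and the seminorm property,
$$[uF]_{s,\ell}\ge[g']_{s,\ell}\ge\eta^C\qquad\text{for all }\ell\le\eta^Cr_*,$$
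and we may assume $s\ge2$.

For $s\ge2$, we have $\Delta_hu=1$ outside a set of measure $\sum_k|h_k|/(\eta r_i)$. Hence $[F]_{s,\ell}=[uF]_{s,\ell}+O(\ell/(\eta r_i))$. It follows that $[F]_{s,\ell}\ge\eta^{O(1)}$ for some $\ell=\eta^{O(1)}r_*$.

Applying Lemma 6 a total of $s-1$ times gives $[F]_{1,\ell}\ge\eta^{O(1)}$ for a new $\ell=\eta^{O(1)}r_*$. On the other hand, by (2.2),
$$[F]_{1,\ell}=\tfrac14\sum_\xi|\hat H(\xi)|^2|\mathrm e(v\xi)-1|^2\exp(-2\pi^2\ell^2\xi^2)\le v^2/\ell^2 .$$
This proves the claim.

Consequently there is $\ell=\eta^{O(1)}r_*$ such that, for every tuple of type $(\mathbf a,\eta)$, replacing $f_i$ by $\mathsf A_\ell f_i$ changes $\Lambda$ by at most $\eta/3$. The new tuple has type $(\mathbf a',\eta^{O(1)})$, and $\mathsf A_\ell$ commutes with translations. So $S(\mathbf a')$ implies $S(\mathbf a)$. This proves (1.2). ∎

### 3.3. Two consequences

Translating $f_0$ by $v$ has the same effect as translating all the other functions by $-v$. So (1.2) also holds for $i=0$, with $r_0:=r_m$.

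We may assume $\sigma\le1$. Put $\gamma=\sigma/2$. Comparing $f_i$ with $\mathsf A_{\sqrt{\ell r_i}}f_i$ and using (2.1), we obtain, for $0\le i\le m$,
$$\Pi_\ell f_i=0\quad\Longrightarrow\quad|\Lambda(f_0,\dots,f_m)|\lesssim(\ell/r_i)^\gamma\prod_j\|f_j\|_\infty. \tag{3.5}$$
This is the only form of Theorem C used later.

**Proof of (1.1).** The case $m=1$ is classical, so let $m\ge2$. Let $T$ be the operator in (1.1), with $\delta=2^{-l}$. Let $T_v$ be $T$ with $f_i$ replaced by $\tau_vf_i-f_i$. The Fourier hypothesis gives $f_i=\int(f_i-\tau_vf_i)\varphi(v)\,dv$ for a Schwartz bump $\varphi$ at scale $\delta^{e_i}/N$. So it suffices to prove
$$\|T_v(f_1,\dots,f_m)\|_1\lesssim(|v|/r_i)^{\sigma'}\prod_j\|f_j\|_m$$
for some $\sigma'>0$. By Hölder's inequality we may assume $|v|\le r_i$.

Let $J$ be an interval of length $r_1$, and use normalized norms. On $J$, the output of $T_v$ depends only on the restrictions $f_j|_{7J}$. Extend these periodically, with period the reciprocal of an integer and comparable to $r_1$. Then (1.2) bounds $T_v:L^\infty(7J)^m\to L^1(J)$ by $O((|v|/r_i)^\sigma)$.

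Next, Hölder's inequality gives
$$\|T(f_1,\dots,f_m)\|_{L^1(J)}\le\prod_{j\ge2}\Big(\mathbb E_{x\in J}\int_0^1|f_1(x+Q_1)|\,|f_j(x+Q_j)|^{m-1}dt\Big)^{1/(m-1)}.$$
By (Q1) and (Q2), the law of $(Q_j-Q_1)(t)/r_1$ has a density bounded in $L^{1+1/D}$. Young's inequality therefore bounds $T_v:L^p(7J)^m\to L^1(J)$ by $O(1)$, where $p=m\frac{D+1}{D+2}<m$. Interpolate to $L^m$, and sum over a tiling by intervals $J$ using Hölder's inequality. ∎

## 4. Proof of Theorem B

Let $\mu=f\,dx$. Write $\mathsf E_n=\Pi_{2^{-n}}$, let $\mathcal F_n$ be the corresponding $\sigma$-algebra, and put $Z_n=\mathsf E_nf$.

**Lemma 7.** *For $\beta>0$, let $\mathcal B_n=\{x:Z_{n+l}(x)>2^{\beta l}Z_n(x)\text{ for some }l\ge1\}$. Then*
$$\sum_{n\ge0}\mu(\mathcal B_n)\le8\beta^{-2}\log M .$$

*Proof.* For $\mu$-almost every $x$, write $Z_n/Z_{n-1}=1+d_n$. Conditionally on $\mathcal F_{n-1}$, the variable $d_n$ takes values $\pm d$ with $\mu$-probabilities $(1\pm d)/2$. We have
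$$\tfrac{1+d}2\log(1+d)+\tfrac{1-d}2\log(1-d)\ge d^2/2 .$$
Since $Z_0=1$ and $Z_n\le M$, it follows that $\int\sum_nd_n^2\,d\mu\le2\log M$.

If $x\in\mathcal B_n$ with witness $l$, then $\sum_{n<q\le n+l}|d_q|\ge\beta l/2$, and so $\sum_{n<q\le n+l}d_q^2\ge\beta^2l/4$. Cover $\{n:x\in\mathcal B_n\}$ greedily from the left by disjoint intervals $[n,n+l)$ of this kind. This shows that the set has at most $4\beta^{-2}\sum_qd_q^2$ elements. Now integrate. ∎

Fix an integer $p=p(D)$ with $2^p\ge100D$. For $\delta=2^{-k}$, define integers $n_j$ by
$$2^{-p-2}<2^{n_j}r_j\le2^{-p-1}.$$
Then $n_j-e_jk$ is independent of $k$. Take $K_0$ so large that $k\ge K_0$ implies $\delta\le\delta_0$, $n_1\ge0$ and $n_{j+1}-n_j\ge k/2$.

Put $\Gamma_j=2^{n_j}Q_j$. By (Q1), $|\Gamma_j|\le2^{-p}$ on $[0,1]$, and
$$|\{t\in[0,1]:\Gamma_j(t)\in J\}|\lesssim|J|^{1/D}\quad\text{for every interval }J. \tag{4.1}$$

Let $I_j(x)$ be the atom of $\mathcal F_{n_j}$ containing $x$, and let $y_j(x)$ be the fractional part of $2^{n_j}x$. Call a number *central* if it lies in $[2^{-p},1-2^{-p})$. Let $X$ be the set of $x$ for which every $y_j(x)$ is central. For $x\in X$ and $t\in[0,1]$, the real number $x+Q_j(t)$ lies in $I_j(x)$.

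**Lemma 8 (weighted smoothing).** *Let $p\le l\le k/(4D)$, $w=2Dl$ and $R\ge1$. Put $Y_j=\{Z_{n_j+w}\le RZ_{n_j}\}$. Let $g_j:[0,1)\to[-1,1]$ be $\mathcal F_{n_j+l}$-measurable, and suppose $\mathsf E_{n_i+l-1}g_i=0$ for some $i$. Then*
$$\int_{X\cap Y_1\cap\dots\cap Y_m}\Big|\int_0^1\prod_{j=1}^mg_j(x+Q_j(t))\,dt\Big|\,d\mu(x)\lesssim R^m2^{-\gamma l}.$$

The point is that this bound does not involve $M$.

*Proof.* Let $\mathcal G_j$ be the compact set of $\mathcal F_l$-measurable functions $G:[0,1)\to[-1,1]$, subject to $\mathsf E_{l-1}G=0$ when $j=i$. Let $W=2^{-w}\mathbb Z\cap[0,1)$. For $G_j\in\mathcal G_j$ and $z_j\in W$, put
$$V_m(G_1,z_1,\dots,G_m,z_m)=\Big|\int_0^1\prod_jG_j(z_j+\Gamma_j(t))\,dt\Big|$$
if all $z_j$ are central, and $V_m=0$ otherwise. Define backwards
$$V_{j-1}(G_1,z_1,\dots,G_{j-1},z_{j-1})=\max_{G_j\in\mathcal G_j}\ \mathbb E_{z_j\in W}\,V_j(G_1,z_1,\dots,G_j,z_j).$$
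Thus $V_0$ is a number.

Let $G_{j,x}\in\mathcal G_j$ be the restriction of $g_j$ to $I_j(x)$, rescaled to $[0,1)$. Let $z_j(x)\in W$ be $y_j(x)$ rounded down. Write $V_j(x)$ for the value of $V_j$ at these arguments. Each $G_{j,x}$ has at most $2^l$ jumps, and $2^l2^{-w/D}=2^{-l}$. So (4.1) gives
$$1_X(x)\Big|\int_0^1\prod_jg_j(x+Q_j(t))\,dt\Big|=V_m(x)+O(2^{-l}). \tag{4.2}$$

Since $n_{j-1}+w\le n_j$, the following are all $\mathcal F_{n_j}$-measurable: the function $G_{j,x}$, all the earlier arguments, and the sets $Y_1,\dots,Y_{j-1}$. For each atom $I$ of $\mathcal F_{n_j}$ and each $z\in W$,
$$\mu(I\cap Y_j\cap\{z_j=z\})\le R\,2^{-w}\mu(I).$$
Therefore
$$\int_{Y_1\cap\dots\cap Y_j}V_j\,d\mu\le R\int_{Y_1\cap\dots\cap Y_{j-1}}V_{j-1}\,d\mu .$$
So the integral in the lemma is at most $R^mV_0+O(2^{-l})$.

To bound $V_0$, construct new functions $\tilde g_1,\dots,\tilde g_m$ successively. On each atom of $\mathcal F_{n_j}$ the earlier arguments are constant. Let $\tilde g_j$ there be a rescaled maximizer in the definition of $V_{j-1}$.

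These functions satisfy the hypotheses of the lemma. Under Lebesgue measure, $z_j$ is uniform on $W$ conditionally on $\mathcal F_{n_j}$. So for the new functions, $\int V_m(x)\,dx=V_0$. Applying (4.2) to them, and then (3.5) with $\ell=2^{-n_i-l+1}\approx2^{-l}r_i$, gives $V_0\lesssim2^{-\gamma l}$. ∎

**Proof of Theorem B.** We choose a large integer $L\ge p$, then a small $\beta$, both depending only on $D$. Finally we choose $C$ and $K_0$ large.

Each $n_j$ is an injective function of $k$. So Lemma 7 gives some $k\in[K,2K)$ with
$$\sum_j\mu(\mathcal B_{n_j})\le8m\beta^{-2}K^{-1}\log M\le\beta .$$
Fix this $k$. Put
$$S_j=\{Z_{n_j}\ge\beta\}\setminus\mathcal B_{n_j},\qquad S=X\cap S_1\cap\dots\cap S_m .$$
Then $\mu(S_j)\ge1-2\beta$. The part of $S_j$ on which $y_j$ is not central has $\mu$-measure at most $2\cdot2^{-p}2^{\beta p}$. Hence $\mu(S)\ge0.9$ for small $\beta$.

Define
$$h_0=f1_S,\qquad h_j=f1_{S_j}/Z_{n_j},\qquad h_j^l=\mathsf E_{n_j+l}h_j,\qquad T_l=\Lambda(h_0,h_1^l,\dots,h_m^l).$$
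By the definition of $S_j$, we have $h_j\le f/\beta$ and $0\le h_j^l\le2^{\beta l}$.

*Low frequencies.* On an atom $I$ of $\mathcal F_{n_j}$ with $\mu(I)>0$, the mean of $h_j^L$ is $\mu(I\cap S_j)/\mu(I)$. The function $2^{\beta L}-h_j^L$ is nonnegative and constant on each of $2^L$ equal parts of $I$. So
$$\sup_I(1-h_j^L)_+\le2^L\Big(2^{\beta L}-\frac{\mu(I\cap S_j)}{\mu(I)}\Big).$$
For nonnegative numbers $b_j$ we have $\prod_jb_j\ge1-\sum_j(1-b_j)_+$. Since $x+Q_j(t)\in I_j(x)$ for $x\in S$, we obtain
$$T_L\ge\mu(S)-m2^L(2^{\beta L}-1+2\beta)\ge0.8,$$
once $\beta$ is small in terms of $L$.

*Middle frequencies.* Let $L<l\le l_*:=\lfloor k/(4D)\rfloor$. Telescope $T_l-T_{l-1}$ into $m$ terms, each containing a factor $h_i^l-h_i^{l-1}$. Apply Lemma 8 with $R=2^{2D\beta l}$, noting that $S\subset X\cap Y_1\cap\dots\cap Y_m$. For small $\beta$,
$$|T_l-T_{l-1}|\lesssim2^{3mD\beta l}2^{-\gamma l}\le2^{-\gamma l/2}.$$
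The implied constant is independent of $L$ and $\beta$. So for large $L$ these differences sum to at most $0.1$.

*High frequencies.* Take $C$ and $K_0$ large. Then $l_*\ge L$, and by (3.5),
$$|\Lambda(h_0,h_1,\dots,h_m)-T_{l_*}|=O\big((M/\beta)^{m+1}2^{-\gamma l_*}\big)\le0.1 .$$

Altogether $\Lambda(h_0,\dots,h_m)\ge1/2$. No wrapping around $\mathbb T$ occurs, because $h_0$ is supported in $X$. Since $h_0\le f$ and $h_j\le f/\beta$, the theorem follows with $c=\beta^m/2$. ∎

## 5. Proof of Theorem A

Pass to a piece of $E$ and translate it, so that $E\subset[\frac14,\frac12]$ and $a:=\mathcal H_\infty^{1-\varepsilon}(E)>0$. If the original set lies in $[0,1]$, this costs at most a factor $4$ in content.

Frostman's lemma [Ma, Theorem 8.8] gives a probability measure $\nu$ on a compact set $E'\subset E$ with $\nu(I)\lesssim a^{-1}|I|^{1-\varepsilon}$ for all intervals $I$. Let $f_q$ be the function equal to $\nu(I)/|I|$ on each dyadic interval $I$ of length $2^{-q}$.

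Take any $n\ge C_\varepsilon\log(2/a)+C_{\mathcal P,\varepsilon}$, with these constants sufficiently large. Then $f_q\le2^{2\varepsilon q}$ for all $q\ge n$. Apply Theorem B to $f_n$, with $M=2^{2\varepsilon n}$ and $K=\lceil C\log M\rceil$. We obtain $\delta\in[2^{-2K},2^{-K}]$ with $\Lambda_\delta(f_n,\dots,f_n)\ge c$.

Put $\kappa=cM^{-m}/2$ and
$$\Lambda'(g)=(\Lambda_\delta-\kappa\Lambda_{\kappa\delta})(g,\dots,g)=\int_\kappa^1\!\!\int_{\mathbb T}\prod_{j=0}^mg(x+P_j(\delta t))\,dx\,dt .$$
Since $\Lambda_{\kappa\delta}(f_n,\dots,f_n)\le M^m$, we have $\Lambda'(f_n)\ge c/2$.

The number $\kappa\delta$, and all the scales $r_j$ attached to $\delta$ or $\kappa\delta$, are at least $2^{-C_1\varepsilon n}$. Here $C_1$ depends only on $D$, and not on $\varepsilon$. Also $\mathsf E_q(f_{q+1}-f_q)=0$. So telescoping and (3.5) give, for $q\ge n$,
$$|\Lambda'(f_{q+1})-\Lambda'(f_q)|\lesssim2^{2(m+1)\varepsilon q}\,2^{-\gamma(q-C_1\varepsilon n)}\le2^{-\gamma q/2},$$
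provided $\varepsilon=\varepsilon(D)$ is small enough. As $n$ is large, $\Lambda'(f_q)\ge c/4$ for every $q\ge n$.

Hence for each $q\ge n$ there are $x_q\in\mathbb T$ and $t_q\in[\kappa\delta,\delta]$ such that every $x_q+P_j(t_q)$ lies within $2^{-q}$ of $E'$ modulo $1$. By compactness, there are $x\in E'$ and $t\in[\kappa\delta,\delta]$ with every $x+P_j(t)\in E'$ modulo $1$. Since $|P_j(t)|<1/4$, this inclusion holds in $\mathbb R$.

Letting $n\to\infty$ gives arbitrarily small gaps. The least admissible $n$ gives $t\ge2^{-C_1\varepsilon n}\ge c_{\mathcal P}a^C$. ∎

## 6. Proof of Theorem D

We combine Behrend's sphere argument [Be], used for fractal sets in [Sh], with sets of the type considered by Konyagin and Łaba [KL]. Let
$$\theta=\lim_{t\to0}P_1(t)/P_2(t)\notin\{0,1\},\qquad\Phi(x,y,z)=y-x-\theta(z-x).$$

**Step 1: a finite set.** Fix $\epsilon>0$. Let $X=\{\sum_{j<d}n_j\theta^j:n_j\in\mathbb Z,\ 0\le n_j<N\}$.

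- If $\theta$ is transcendental, take $d>1/\epsilon$. Then $|\Phi(X^3)|\le(4N)^{d+1}$.
- If $\theta$ is algebraic, let $d$ be its degree. Then $|\Phi(X^3)|\lesssim_\theta N^d$.

In both cases $|X|=N^d$, so $|\Phi(X^3)|\le|X|^{1+\epsilon}$ for large $N$. Fix such an $X$.

Let $S\subset X^n$ be a largest class of vectors that are permutations of one another. Then $|S|\ge|X|^n(n+1)^{-|X|}$. The set $S$ lies on a sphere, so it contains no three distinct collinear points. Thus $\Phi$ is nonzero on every nonconstant triple from $S$.

These values of $\Phi$ form a set of at most $|X|^{(1+\epsilon)n}$ vectors $v$, each of length $\gtrsim_X1$. A union bound for a standard Gaussian vector gives $\xi\in\mathbb R^n$ with $|\xi|\le2\sqrt n$ and $|\xi\cdot v|\gtrsim_X|X|^{-(1+\epsilon)n}$ for all these $v$.

An affine image of $\xi\cdot S$ is therefore a set $T\subset[0,\frac12]$ with
$$|\Phi|\ge\lambda:=c_Xn^{-1}|X|^{-(1+\epsilon)n}$$
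on nonconstant triples. Since $\Phi(x,y,x)=y-x$, the set $T$ is $\lambda$-separated and $|T|=|S|$.

**Step 2: a self-similar set.** Put $\rho=\lambda/(4+4|\theta|)$ and
$$F=\Big\{\sum_{k\ge0}\rho^kd_k:d_k\in T\Big\}\subset[0,1].$$
This set is self-similar with disjoint pieces. Its dimension is $\log|T|/\log(1/\rho)$, which tends to $1/(1+\epsilon)$ as $n\to\infty$.

Suppose the digits of $x,y,z\in F$ first fail to agree at position $k$. Then $|z-x|\le\rho^k$, while
$$|\Phi(x,y,z)|\ge\rho^k\big(\lambda-(1+|\theta|)\rho\big)\ge\rho^k\lambda/2 .$$
Letting $\epsilon\to0$, we obtain compact sets $F_q$ with $\dim_HF_q\to1$, and numbers $\lambda_q>0$, such that
$$\Big|\frac{y-x}{z-x}-\theta\Big|\ge\lambda_q\qquad\text{for all }x,y,z\in F_q\text{ with }x\ne z. \tag{6.1}$$
This property is preserved by affine maps.

**Step 3: assembly.** Choose $t_0$ and $R$ so that, for $0<|t|\le t_0$, the numbers $|P_1(t)|$, $|P_2(t)|$ and $|P_1(t)-P_2(t)|$ are nonzero and within a factor $R$ of one another. Let $L>4R$. Choose $s_q\in(0,L^{-q-1}]$ so small that
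$$0<|t|\le t_0,\ \ |P_2(t)|\le s_q\quad\Longrightarrow\quad|P_1(t)/P_2(t)-\theta|<\lambda_q .$$
Let $E_q$ be an affine copy of $F_q$ inside $[L^{-q},L^{-q}+s_q]$, and put $E=\{0\}\cup\bigcup_{q\ge q_0}E_q$. This set is compact and has dimension $1$.

Suppose $E$ contains the pattern with $0<|t|\le t_0$, and let $E_q$ contain its largest point. By (6.1) and the choice of $s_q$, the three points do not all lie in $E_q$. So one of their distances is at least $L^{-q}/2$. But two of the points lie together in $E_q$ or together in $[0,2L^{-q-1}]$, so another distance is at most $2L^{-q-1}$. This contradicts $L>4R$.

Finally, if $0$ is the only common real zero, then $\max(|P_1|,|P_2|)$ is bounded below on $|t|\ge t_0$. Taking $q_0$ large makes $E$ too small to contain such patterns. ∎
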